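\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{mathtools,amssymb,slashed,cite,hyperref}
\allowdisplaybreaks
\newcommand{\Lb}{{\Lambda_b}}
\newcommand{\Ls}{{\Lambda_b^*}}
\newcommand{\sla}[1]{\slashed{#1}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}

\begin{document}

\begin{center}
\Large\bf\boldmath
$\Lambda_b\to\Lambda$ Form Factors at Next-to-Leading Order from Light-Cone Sum Rules with $\Lambda$-Baryon Distribution Amplitudes
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We calculate the $O(\alpha_s)$ corrections to the light-cone sum rules for the $\Lb\to\Lambda$ form factors with $\Lambda$-baryon distribution amplitudes. The one-loop kernel is obtained for the three-quark operators of twist three and four, for every weak current, and without expanding in $1/m_b$. For the pseudoscalar interpolating current at leading conformal spin, it reduces to one short formula for all ten form factors, including the tensor ones. This formula satisfies the vector Ward identity and the renormalisation-group equation. The negative-parity $\Ls$ pole is removed from every sum rule. At $q^2=0$ and $\mu=\overline m_b$, with the $\Lb$ coupling held fixed, the corrections lower the form factors by $23$--$30\%$. They reduce the scale variation of $f_+(0)$ from about $\pm32\%$ to $\pm9\%$. With the lattice normalisation of the distribution amplitudes we obtain $f_+(0)=(0.155\pm0.014_{\mu}\pm0.012_{\rm norm})\times(0.0109\,{\rm GeV}^2/\lambda_\Lb)$, where $\lambda_\Lb$ is that coupling.
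\end{abstract}

\section{Introduction}

The decays $\Lb\to\Lambda\ell^+\ell^-$ and $\Lb\to\Lambda\gamma$ test the $b\to s$ transition through spin observables that mesonic channels do not offer. Their local hadronic input consists of ten form factors. Lattice QCD determines these at large $q^2$~\cite{Detmold}, while light-cone sum rules (LCSRs) apply directly at small $q^2$.

There are two versions of the method. The first uses the distribution amplitudes (DAs) of the $\Lb$~\cite{FY,WS,Lu}. Its radiative corrections were computed at leading power in $1/m_b$ by Wang and Shen~\cite{WS}, and recently for $\Lb\to p$ in~\cite{Zhou}. The second uses the DAs of the light baryon~\cite{WLL,AAS,KKMW,MW,ABS}. It keeps $m_b$ finite, and the normalisation of its DAs is known from the lattice~\cite{Bali15,Bali19}. To our knowledge it has so far been worked out only at leading order (LO). In the latest analysis, Mahmoudi and Mishra~\cite{MM} obtain the pseudoscalar, vector and axial-vector form factors, find that twist four dominates, and assign a $50\%$ uncertainty to the unknown radiative corrections.

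In this work we calculate these corrections at twist three and four, and include the tensor currents. The closest calculations at next-to-leading order (NLO) concern the nucleon electromagnetic form factors, with massless quarks, at twist three~\cite{PKP} and twist four~\cite{ABO}, and the $B\to\pi$ form factors~\cite{Bpi}. From~\cite{ABO} we take the treatment of twist four through quark transverse momenta and the use of the renormalisation scheme of Kr\"ankl and Manashov~\cite{KM}. The elimination of the $\Ls$ pole is due to~\cite{KKMW}.

Our main results are the kernel in Eq.~\eqref{eq:K}, which holds for arbitrary three-quark DAs, and its convolution in Eq.~\eqref{eq:main} with the DAs of leading conformal spin, the approximation also made in~\cite{MM}. We also find that isospin symmetry requires a change in the LO expressions of~\cite{MM}.

Sec.~\ref{sec:corr} defines the correlation function. Sec.~\ref{sec:ope} presents its operator product expansion (OPE) at NLO, with three checks. The sum rules are given in Sec.~\ref{sec:sr} and evaluated at $q^2=0$ in Sec.~\ref{sec:num}. We conclude in Sec.~\ref{sec:sum}. The appendices contain the invariant amplitudes, the DAs and the derivation of the one-loop results.

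\section{Correlation function and hadronic representation}
\label{sec:corr}

We consider
\begin{equation}
F_\Gamma(p,q)=i\int d^4z\,e^{iq\cdot z}\langle0|T\{\eta(0),\bar b(z)\Gamma s(z)\}|\Lambda(p)\rangle ,
\qquad \Gamma\in\{1,\gamma_\mu,\gamma_{\mu\nu}\},
\label{eq:corr}
\end{equation}
where $\gamma_{\mu\nu}=\frac12[\gamma_\mu,\gamma_\nu]$. We write $Q=-q$ and $P=p+Q$. The light quarks are massless and $\gamma_5$ anticommutes. The results for $\Gamma\gamma_5$ then follow by letting $\gamma_5$ act on the strange-quark field.

The pseudoscalar and axial-vector interpolating currents are
\begin{equation}
\eta^{(\mathcal P)}=\epsilon^{abc}(u_a^TC\gamma_5d_b)\,b_c ,\qquad
\eta^{(\mathcal A)}=\epsilon^{abc}(u_a^TC\gamma_5\gamma_\lambda d_b)\,\gamma^\lambda b_c .
\end{equation}
For any matrix $X$ one has $\epsilon^{abc}u_a^TXd_b=\epsilon^{abc}d_a^TX^Tu_b$. Since $C\gamma_5$ and $C\gamma_5\gamma_\lambda$ are antisymmetric, both currents have isospin zero. The Ioffe current, also used in~\cite{MM}, contains the symmetric matrix $C\gamma_\lambda$ and has isospin one. Its correlation function vanishes in the isospin limit, so we discard it. Our kernel applies to both remaining currents. For the sum rules we take $\eta^{(\mathcal P)}$, the choice preferred in~\cite{MM}.

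Define $\langle0|\eta|\Lb\rangle=m_\Lb\lambda_\Lb u_\Lb$ and
\begin{equation}
\langle\Lb(P)|\bar b\,\Gamma s|\Lambda(p)\rangle=\bar u_\Lb\sum_j\mathcal F_j(q^2)\,O_j\,u_\Lambda .
\end{equation}
With $a_{[\mu}b_{\nu]}=a_\mu b_\nu-a_\nu b_\mu$, the sum for the three currents is, respectively,
\begin{equation}
\mathcal F_S,\qquad V_1\gamma_\mu+V_2p_\mu+V_3q_\mu,\qquad
T_1\gamma_{\mu\nu}+T_2\,p_{[\mu}\gamma_{\nu]}+T_3\,q_{[\mu}\gamma_{\nu]}+T_4\,p_{[\mu}q_{\nu]} .
\end{equation}
The same structures define the invariant amplitudes,
\begin{equation}
F_\Gamma=\sum_j\big[X_j(P^2,q^2)+\sla P\,Y_j(P^2,q^2)\big]O_j\,u_\Lambda .
\label{eq:XY}
\end{equation}
The $\Lb$ pole comes with the factor $\sla P+m_\Lb$, and the $\Ls$ pole with $\sla P-m_\Ls$. The latter therefore cancels in the combination
\begin{equation}
X_j+m_\Ls Y_j=\frac{m_\Lb(m_\Lb+m_\Ls)\lambda_\Lb\,\mathcal F_j(q^2)}{m_\Lb^2-P^2}+\text{higher states}.
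\label{eq:had}
\end{equation}

\section{Light-cone OPE at next-to-leading order}
\label{sec:ope}

We expand $F_\Gamma=F_\Gamma^{(0)}+aF_\Gamma^{(1)}$, with $a=\alpha_sC_F/(4\pi)$. In this section and the appendices, masses and momenta are in units of the $\overline{\rm MS}$ mass $m_b(\mu)$. We write $\bar x=1-x$ and $\ell_\mu=\ln(m_b^2/\mu^2)$. For a momentum $L$, let
\begin{equation}
\rho=L^2,\qquad \Delta=1-\rho,\qquad \ell=\ln\Delta,\qquad S=\frac{\sla L+1}{\Delta}.
\end{equation}
A subscript $x$ means evaluation at $L=Q+xp$.

\subsection{Leading order}

For $\eta^{(\mathcal P)}$, the trace over the $ud$ pair leaves only the DAs $P_1$ of twist four and $P_2$ of twist five. Appendix~\ref{app:da} gives
\begin{equation}
F^{(0)}_\Gamma=Nm_\Lambda\int_0^1dx\Big[\phi(x)\,S_x\Gamma-\frac{m_\Lambda}{2}\psi(x)\,S_x\gamma^\nu S_x\Gamma\gamma_\nu\Big]u_\Lambda ,
\label{eq:LO}
\end{equation}
with $\phi=12x\bar x^2$ and $\psi=4x\bar x^3$. The constant $N$ is defined by $\langle0|\epsilon^{abc}(u_a^TC\gamma_5d_b)s_c|\Lambda\rangle=Nm_\Lambda u_\Lambda$.

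Eq.~\eqref{eq:LO} differs from the result of~\cite{MM}. The DAs of~\cite{Liu} used there have definite symmetry in their first two arguments, which belong to the isoscalar $ud$ pair. In~\cite{MM} they are attached to the ordering $u,s,d$ instead. That assignment does not respect isospin, as the nonzero results quoted there for the Ioffe current show.

\subsection{One-loop kernel}

The loop integrals reduce to the elementary functions
\begin{align}
J_n&=\int_0^1\frac{dt\,t^n}{1-t\rho}, & J_0&=-\frac\ell\rho, & \rho J_{n+1}&=J_n-\frac1{n+1},\nonumber\\
I_0&=\frac{\ell_\mu+2\ell}{\Delta}, & I_{n+1}&=I_n-J_n,\label{eq:fun}\\
B_0&=\ell_\mu-2+\Delta J_0, & B_1&=\tfrac12(\ell_\mu+\ell+J_1)-1 .\nonumber
\end{align}
Let $\gamma^\nu\Gamma\gamma_\nu=c_\Gamma\Gamma$ in four dimensions, so that $c_\Gamma=4,-2,0$ for the three currents. We define
\begin{align}
\cI&=I_2\sla L+I_1,\qquad \cJ=J_2\sla L+J_1,\qquad \Sigma=4B_0+2-(2B_1+1)\sla L,\nonumber\\
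\cV_\Gamma&=2J_1\sla L\,\Gamma+c_\Gamma(J_2\sla L-J_1)\Gamma\sla L-\big(\tfrac12c_\Gamma^2B_1+|c_\Gamma|\big)\Gamma .
\label{eq:mat}
\end{align}

The $u,d,s$ quarks have momenta $k_1,k_2,k_3$, kept to first order in their transverse components. Set
\begin{equation}
l=Q+k_3,\qquad v=\bar\beta k_3+\alpha k_2,\qquad v'=\bar\alpha k_2+\beta k_3,\qquad L=Q+v .
\label{eq:mom}
\end{equation}
In a product $A\otimes B$, the matrix $A$ acts on the $d$ field inside the diquark and $B$ acts on the $s$ field. A single matrix $B$ stands for $1\otimes B$. Through twist four, the renormalised coefficient function in the scheme of~\cite{KM} is $S(l)\Gamma+a(K_1+K_2+K_3+K_4)$, where
\begin{equation}
\begin{aligned}
K_1&=S(l)\,\Sigma(l)\,S(l)\,\Gamma,\\
K_2&=S(l)\int_0^1d\beta\,\big[\cV_\Gamma-2\bar\beta\,\sla k_3\,\cI\,\Gamma\big]_{\alpha=0},\\
K_3&=\int_0^1d\alpha\,\big[\gamma^\nu\gamma^\mu\otimes\cG_\nu\gamma_\mu+1\otimes\big(2\bar\alpha\,\cI\,\sla k_2-\tfrac12\big)\big]_{\beta=0}\,S(l)\Gamma,\\
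K_4&=\int_0^1d\alpha\int_0^{\bar\alpha}d\beta\,\big[\gamma^\nu\gamma^\mu\otimes\cH_\nu\gamma_\mu+1\otimes S\,\Gamma\big].
\end{aligned}
\label{eq:K}
\end{equation}
Functions without an argument are evaluated at $L$, and
\begin{align}
\cG_\nu&=L_\nu\cJ-\tfrac12B_1\gamma_\nu,\nonumber\\
2\cH_\nu&=(\cI-\cJ)\Gamma\gamma_\nu+\frac{\partial\cI}{\partial L^\nu}\Gamma\sla v-v'_\nu\frac{\partial\cI}{\partial L_\sigma}\Gamma\gamma_\sigma-\frac{\partial\cJ}{\partial L^\nu}\Gamma\sla L-c_\Gamma J_2L_\nu\Gamma .
\label{eq:GH}
\end{align}
The four terms are the $b$ self-energy and the $sb$, $db$ and $ds$ gluon exchanges. The last two include the equal $ub$ and $us$ contributions. Eq.~\eqref{eq:K} is derived in Appendix~\ref{app:loop}. Eq.~\eqref{eq:gen} gives its convolution with arbitrary DAs for $\eta^{(\mathcal P)}$.

\subsection{Leading conformal spin}

For $\eta^{(\mathcal P)}$ and the DAs of leading conformal spin, the box $K_4$ combines with $K_3$, and most terms cancel. We show in Appendix~\ref{app:conv} that, at twist four and for every $\Gamma$ and $q^2<m_b^2$,
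\begin{equation}
\boxed{\begin{aligned}
F^{(1)}_\Gamma=Nm_\Lambda\int_0^1dx\,\Big\{&\omega(x)\,S_x\Gamma+\phi(x)\,S_x\Sigma_xS_x\Gamma\\
&+\phi(x)\int_0^1d\beta\,\Big[S_x\cV_{\Gamma,\beta x}+2\beta x\big(\cI_x\,\sla p\,S_{\beta x}-S_x\,\sla p\,\cI_{\beta x}\big)\Gamma\Big]\Big\}u_\Lambda
\end{aligned}}
\label{eq:main}
\end{equation}
with
\begin{equation}
\omega(x)=-2\bar x^2(1+5x)\ln\bar x-2x^2(9-5x)\ln x-x\bar x(17-9x),\qquad \int_0^1dx\,\omega(x)=0 .
\label{eq:omega}
\end{equation}
To this accuracy one sets $p^2=0$ and $\sla pu_\Lambda=0$ in Eq.~\eqref{eq:main}.

\subsection{Checks}

\paragraph{Ward identity.}
The divergence of the vector current requires $Q^\mu F_{\gamma_\mu}-F_1=-Nm_\Lambda u_\Lambda$. The LO term already supplies the right-hand side. Hence Eq.~\eqref{eq:main}, extended linearly in $\Gamma$, must vanish for $\Gamma=\sla Q-1$.

For this choice $\Gamma u_\Lambda=-S_y^{-1}u_\Lambda$ for every $y$. The terms with $\omega$ and $\cI_x$ then vanish, and the self-energy gives $-S_x\Sigma_xu_\Lambda$. Eqs.~\eqref{eq:fun} and~\eqref{eq:mat} imply
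\begin{equation}
\cV_{\sla L-1}=\Sigma,\qquad \cI S^{-1}=\ell_\mu+\ell-1-J_1\sla L,\qquad dB_n/d\rho=-J_{n+1}.
\label{eq:id}
\end{equation}
Writing $\Gamma=(\sla L-1)-y\sla p$ at $y=\beta x$, the remaining terms become
\[
S_x\int_0^1d\beta\,\big[\Sigma+4y\,p\!\cdot\! Q\,(J_2\sla L-2J_1)\big]_y\,u_\Lambda
=S_x\int_0^1d\beta\,\partial_\beta(\beta\Sigma_{\beta x})\,u_\Lambda=S_x\Sigma_xu_\Lambda .
\]
The sum is zero. This tests the finite terms as well as the logarithms.

\paragraph{Scale dependence.}
The constant $N$ and the current $\eta^{(\mathcal P)}$ have the same anomalous dimension. The explicit $\ell_\mu$ terms should therefore account only for $m_b$ and the weak current. Since $\partial\cI/\partial\ell_\mu=S$, the two terms with $\cI$ cancel in $\partial F^{(1)}_\Gamma/\partial\ell_\mu$, leaving the integrand $\phi\,[3S_x^2+(1-c_\Gamma^2/4)S_x]\Gamma$. The first part compensates $d\ln m_b/d\ln\mu^2=-3a$. The second gives the known rates of running, $3a$, $0$ and $-a$, of the scalar, vector and tensor currents.

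\paragraph{On-shell limit.}
Put $l^2=1$ and $\hat x=1-q^2$, and evaluate the vertex in $K_2$ between on-shell spinors. Denote the results for $\Gamma=1,\gamma_{\mu_\perp},\gamma_{\mu_\perp\nu_\perp}$ by $C_S,C_V,C_T$. Their differences are infrared finite:
\begin{align*}
C_V-C_T&=-a\int_0^1d\beta\,(2B_1+3)=a\Big[\frac{\hat x\ln\hat x}{1-\hat x}-\ell_\mu\Big],\\
C_S-C_T&=-a\int_0^1d\beta\,(8B_1+6)=a\Big[6+\frac{4\hat x\ln\hat x}{1-\hat x}-4\ell_\mu\Big].
\end{align*}
They agree with the heavy-to-light matching coefficients in Eqs.~(29), (31) and (38) of~\cite{BKY}.

\section{Light-cone sum rules for the ten form factors}
\label{sec:sr}

As usual, we approximate the higher states in Eq.~\eqref{eq:had} by quark-hadron duality above a threshold $s_0$. A Borel transformation gives
\begin{equation}
\mathcal F_j(q^2)=\frac{1}{m_\Lb(m_\Lb+m_\Ls)\lambda_\Lb}\int_{\mathcal C}\frac{ds}{2\pi i}\,e^{(m_\Lb^2-s)/M^2}\big[X_j+m_\Ls Y_j\big](s,q^2).
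\label{eq:sr}
\end{equation}
The contour runs clockwise around $[m_b^2,s_0]$, from $s_0-i0$ to $s_0+i0$. It is equivalent to integrating $\frac1\pi{\rm Im}_s$, with all surface terms included.

The amplitudes $X_j$ and $Y_j$ are read off from Eqs.~\eqref{eq:LO} and~\eqref{eq:main} by moving $\sla p$ to the right and $\sla Q=\sla P-\sla p$ to the left. In the one-loop term this needs only
\begin{gather}
\sla L_x\sla L_y=L_x^2+(y-x)\sla Q\sla p,\qquad \sla L_x\,\sla p\,\sla L_y=2p\!\cdot\!Q\,\sla Q-q^2\sla p,\nonumber\\
\sla p\gamma_\mu u_\Lambda=2p_\mu u_\Lambda,\qquad \sla p\gamma_{\mu\nu}u_\Lambda=2p_{[\mu}\gamma_{\nu]}u_\Lambda .
\label{eq:red}
\end{gather}

With $m_\pm=m_\Lb\pm m_\Lambda$ and $s_+=m_+^2-q^2$, the helicity form factors of~\cite{FY,Detmold} are
\begin{gather}
f_\perp=V_1,\qquad f_+=V_1+\frac{s_+}{2m_+}V_2,\qquad f_0=V_1-\frac{p\!\cdot\!q\,V_2+q^2V_3}{m_-},\nonumber\\
h_\perp=T_1-\frac{p\!\cdot\!q\,T_2+q^2T_3}{m_+},\qquad h_+=T_1-m_\Lambda T_2-m_+T_3+\frac{s_+}{2}T_4,
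\end{gather}
where $2p\cdot q=q^2-m_+m_-$. The other five, $g_\perp,g_+,g_0,\tilde h_\perp,\tilde h_+$, follow from $m_\Lambda\to-m_\Lambda$ at fixed prefactor $Nm_\Lambda$.

The scalar current gives a second sum rule, $f_0=m_b\mathcal F_S/m_-$. Its parity partner is the pseudoscalar form factor $G$ of~\cite{MM}. The exact form factors obey $G(0)=g_+(0)$. The duality approximation does not enforce this relation, so it provides a test of the sum rules.

\section{Numerical Analysis}
\label{sec:num}

We evaluate the sum rules at $q^2=0$ and at twist four, where $m_\Lambda$ enters only through the prefactor. At this accuracy $g_i=f_i$ and $\tilde h_i=h_i$. The required integrals are listed in Appendix~\ref{app:inv}.

The following inputs are those of~\cite{MM}: $m_\Lambda=1.115$~GeV, $m_\Lb=5.620$~GeV, $m_\Ls=5.912$~GeV, $\overline m_b(\overline m_b)=4.16$~GeV, $M^2=20~{\rm GeV}^2$, $s_0=40~{\rm GeV}^2$ and $\lambda_\Lb=(0.0109\pm0.0031)~{\rm GeV}^2$. We assign the last value to $\mu=\overline m_b$ and use $\alpha_s(\overline m_b)=0.225$.

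By Eq.~(2.27c) of~\cite{Bali15}, $N=(2\lambda_T^\Lambda-\lambda_2^\Lambda)/(4\sqrt6)$; its overall sign is a phase convention. The lattice values at $2$~GeV are $\lambda_T^\Lambda=-52.3\times10^{-3}~{\rm GeV}^2$ and $\lambda_2^\Lambda=98.9\times10^{-3}~{\rm GeV}^2$~\cite{Bali19}, in the same scheme as our kernel. One-loop evolution, $N\propto\alpha_s^{-2/\beta_0}$, gives $|N(\overline m_b)|=0.0223~{\rm GeV}^2$, with an error of about $8\%$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
Form factor & LO & NLO/LO & NLO\\ \hline\hline
$f_+(0),\ g_+(0)$ & $0.214$ & $1-11.5\,a$ & $0.155$\\
$f_\perp(0),\ g_\perp(0)$ & $0.275$ & $1-12.5\,a$ & $0.193$\\
$h_+(0),\ \tilde h_+(0)$ & $0.275$ & $1-11.5\,a$ & $0.200$\\
$h_\perp(0),\ \tilde h_\perp(0)$ & $0.214$ & $1-11.5\,a$ & $0.155$\\
$G(0)$ & $0.203$ & $1-9.6\,a$ & $0.157$\\ \hline
\end{tabular}
\caption{Twist-four form factors at $\mu=\overline m_b$, where $a=0.0239$. The third column is independent of $N$ and $\lambda_\Lb$.}
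\label{tab:ff}
\end{table}

Table~\ref{tab:ff} shows that the corrections are negative and of similar size for all currents. The ratio $G(0)/g_+(0)$, which should equal one, moves from $0.95$ to $1.01$.

Table~\ref{tab:mu} shows the scale dependence of $f_+(0)$ at fixed $N/\lambda_\Lb$, which is scale invariant. Between $3$ and $6$~GeV the variation is $^{+33}_{-31}\%$ at LO and $\pm9\%$ at NLO.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\mu$ [GeV] & $m_b(\mu)$ [GeV] & $\alpha_s(\mu)$ & $f_+(0)$ at LO & $f_+(0)$ at NLO\\ \hline\hline
$3$ & $4.45$ & $0.251$ & $0.148$ & $0.142$\\
$4.16$ & $4.16$ & $0.225$ & $0.214$ & $0.155$\\
$6$ & $3.90$ & $0.202$ & $0.285$ & $0.169$\\ \hline
\end{tabular}
\caption{Dependence of $f_+(0)$ on the renormalisation scale.}
\label{tab:mu}
\end{table}

Our result is
\begin{equation}
f_+(0)=\big(0.155\pm0.014_{\mu}\pm0.012_{\rm norm}\big)\,\frac{0.0109~{\rm GeV}^2}{\lambda_\Lb(\overline m_b)} ,
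\label{eq:res}
\end{equation}
where the second error comes from $N$. It is compatible with $0.18^{+0.05}_{-0.06}$ from $\Lb$ DAs~\cite{WS}, as quoted in~\cite{MM}, and lies at the upper edge of the LO range $0.096^{+0.060}_{-0.053}$ of~\cite{MM}.

Eq.~\eqref{eq:res} is not a complete error budget. The coupling $\lambda_\Lb$ comes from a LO two-point sum rule~\cite{KKMW} and has a $28\%$ error. What we have determined at NLO are thus the products $\lambda_\Lb\mathcal F_j$ and the ratios of form factors. We have not varied $M^2$, $s_0$ or the shape of the DAs.

The tables also omit the higher powers of $m_\Lambda$ in Eq.~\eqref{eq:LO}. The term of relative order $m_\Lambda/m_b$ has opposite signs for $f_i$ and $g_i$, and cancels in their average. It amounts to $1\%$ of the LO value of $f_+(0)$ and $17\%$ of that of $f_\perp(0)$. The next terms are of relative order $m_\Lambda^2/m_b^2\approx7\%$.

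\section{Summary and Discussion}
\label{sec:sum}

We have extended the $\Lb\to\Lambda$ sum rules with $\Lambda$-baryon DAs to NLO. The kernel covers the three-quark operators of twist three and four, both isoscalar interpolating currents and all weak currents, at finite $m_b$. At leading conformal spin, Eqs.~\eqref{eq:LO}, \eqref{eq:main} and~\eqref{eq:sr} give all ten form factors at large recoil in terms of a single DA parameter, which is known from the lattice.

The $50\%$ allowance for radiative effects in the light-cone OPE can now be replaced by a calculated correction, with a residual scale variation of $9\%$ for $f_+(0)$. The largest remaining parametric error is that of $\lambda_\Lb$, which should be determined at the same order. Four-particle DAs, strange-quark mass effects and the $O(\alpha_s)$ terms of twist five have not been included. The effect of higher conformal waves can be studied with Eqs.~\eqref{eq:K} and~\eqref{eq:gen} without a new loop calculation.

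\appendix

\section{Invariant amplitudes at $q^2=0$}
\label{app:inv}

Let $k=xp$ and $\rho=xP^2$. Up to terms proportional to $q_\mu$, which do not enter Table~\ref{tab:ff}, the coefficient of $\phi(x)$ in Eq.~\eqref{eq:main} has the form
\begin{equation}
\big(U_0+U_Q\sla Q+U_k\sla k+U_{Qk}\sla Q\sla k\big)\Gamma u_\Lambda .
\end{equation}
The LO term and the coefficient of $\omega$ have $U_0=U_Q=U_k=1/\Delta$ and $U_{Qk}=0$. With $j=J_0-J_1$, the $\beta$ integrals are
\begin{gather*}
\int_0^1d\beta\,J_1(\beta\rho)=j,\qquad \int_0^1d\beta\,\beta J_2(\beta\rho)=J_1-J_2,\qquad \int_0^1d\beta\,\ln(1-\beta\rho)=-\rho j,\\
\bar I\equiv\int_0^1d\beta\,\beta I_2(\beta\rho)=j-\frac{\ell^2+{\rm Li}_2(\rho)-\rho}{\rho^2}.
\end{gather*}
The self-energy term is $S\Sigma S=A_0+A_1\sla L$, with
\[
A_0=\frac{6\ell_\mu-8}{\Delta^2}+\frac{4-2\ell_\mu-4\ell}{\Delta}+2J_0,\qquad
A_1=\frac{6\ell_\mu-8}{\Delta^2}+\frac{\ell_\mu-4\ell}{\Delta}+5J_0-J_1 .
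\]
Set $Z=I_1J_1-\bar I/\Delta$. For the tensor current, Eq.~\eqref{eq:red} gives
\begin{equation}
\begin{aligned}
U_0&=A_0+2\rho\,(Z+j/\Delta), & U_Q&=A_1+2\rho\,(Z-J_1^2)+2j/\Delta,\\
U_k&=A_1+2Z, & U_{Qk}&=-2J_1^2-2j/\Delta .
\end{aligned}
\label{eq:U}
\end{equation}
For the vector current one adds
\[
\delta U_0=j-\frac{1+\ell_\mu}{\Delta},\quad \delta U_Q=-j-\frac{1+\ell_\mu}{\Delta},\quad
\delta U_k=-j-\frac{\ell_\mu}{\Delta},\quad \delta U_{Qk}=\frac1\Delta-2(J_1-J_2).
\]
For the scalar current one adds $\delta U_0=(2-4\ell_\mu)/\Delta$ and $\delta U_Q=\delta U_0-4j$.

Define
\begin{equation}
\langle U\rangle_n=\frac1\pi\int d\rho\;{\rm Im}\,U(\rho)\,w_n(\rho),\qquad
w_n(\rho)=\int_{\rho/s_0}^1dx\,x^{n-1}\phi(x)\,e^{(m_\Lb^2-\rho/x)/M^2},
\end{equation}
with $w_n=0$ for $\rho>s_0$, and
\[
\mathsf A=\langle U_0\rangle_0+m_\Ls\langle U_Q\rangle_0,\qquad
\mathsf B=\langle U_k\rangle_1-\langle U_Q\rangle_0+m_\Ls\langle U_{Qk}\rangle_1 .
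\]
In units of $|N|m_\Lambda/[m_\Lb(m_\Lb+m_\Ls)\lambda_\Lb]=0.1464$, the form factors $f_\perp$ and $h_+$ equal $\mathsf A$, while $f_+$ and $h_\perp$ equal $\mathsf A+m_\Lb\mathsf B$, and $G$ equals $\mathsf A/m_\Lb$. Each is evaluated with the $U_i$ of its own current.

At $\ell_\mu=0$, let $\mathcal S=-8/\Delta^2+(2{\rm Li}_2(\rho)-2\ell^2-8\ell)/\Delta$. The pole parts of $U_0,U_Q,U_k,U_{Qk}$ in Eq.~\eqref{eq:U} are $\mathcal S+2/\Delta$, $\mathcal S-2/\Delta$, $\mathcal S-4/\Delta$ and $-2/\Delta$. With $\tau=\ln(\rho-1)$ and $\chi=2\ln\rho+4\tau$, the remainders $R_i$ have
\begin{align*}
\tfrac1\pi{\rm Im}R_0&=\frac{\chi+4}{\rho}+\frac{4\tau}{\rho^2}, &
\tfrac1\pi{\rm Im}R_Q&=\frac{\chi+9}{\rho}+\frac{1+4\tau}{\rho^2}+\frac{4\tau}{\rho^3},\\
\tfrac1\pi{\rm Im}R_k&=\frac{\chi+9}{\rho}+\frac{\chi+3}{\rho^2}+\frac{4\tau}{\rho^3}, &
\tfrac1\pi{\rm Im}R_{Qk}&=\frac{2}{\rho^2}+\frac4{\rho^3}+\frac{4\tau}{\rho^4}.
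\end{align*}
For the pole parts we use
\begin{gather*}
\Big\langle\frac1{\Delta^2}\Big\rangle_n=-w_n'(1),\qquad
\Big\langle\frac{\{1,\ell,\ell^2\}}{\Delta}\Big\rangle_n=-\int_1^{s_0}d\rho\,w_n'\,\Big\{1,\tau,\tau^2-\frac{\pi^2}3\Big\},\\
\Big\langle\frac{{\rm Li}_2}{\Delta}\Big\rangle_n=\frac{\pi^2}6w_n(1)-\int_1^{s_0}d\rho\,\frac{w_n\ln\rho}{\rho-1}.
\end{gather*}
Low-order Gaussian quadrature, carried out by hand, gives at $\mu=\overline m_b$
\begin{center}
\begin{tabular}{|c|ccccccc|}
\hline
$n$ & $1/\Delta$ & $1/\Delta^2$ & $\ell/\Delta$ & $\ell^2/\Delta$ & ${\rm Li}_2/\Delta$ & $j$ & $1/\Delta$ with $\phi\to\omega$\\ \hline
0 & $0.775$ & $2.246$ & $-1.341$ & $0.904$ & $1.073$ & $0.029$ & $0.453$\\
1 & $0.469$ & $1.145$ & $-0.749$ & $0.310$ & $0.636$ & $0.021$ & $0.314$\\ \hline
\end{tabular}
\end{center}
together with $\langle R_0\rangle_0=-2.08$, $\langle R_Q\rangle_0=-2.24$, $\langle R_k\rangle_1=-1.13$, $\langle R_{Qk}\rangle_1=-0.16$ and $\langle J_1-J_2\rangle_1=0.015$.

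\section{Light-cone distribution amplitudes}
\label{app:da}

The fractions $x_1,x_2,x_3$ refer to $u,d,s$, and $[dx]=d^3x\,\delta(1-\sum_ix_i)$. Colour indices and Wilson lines are implicit.

\paragraph{Twist three and four.}
Let $n$ be the light-like vector in the $(p,q)$ plane with $2p\cdot n=1$. In $\eta^{(\mathcal P)}$ the $u$ and $d$ quarks have equal chirality. We take them right-handed; the other case follows by parity. Let $\xi$ and $\zeta$ be right- and left-handed spinors annihilated by $\sla p$. Choose transverse null vectors with $\sla e\xi=\zeta$ and $e\cdot\bar e=1$. A quark of momentum $k_i=x_i(p+\kappa_ie)$ then has the on-shell spinor $\xi-\kappa_i\sla n\zeta$ if it is right-handed, and $\zeta$ if it is left-handed.

The twist-three states $\xi\xi\xi$ and $\xi\xi\zeta$ have helicity $\frac32$ and $\frac12$. A transverse derivative or a small spinor component raises the twist by one and changes the helicity by one unit. For a spin-$\frac12$ baryon only a decrease is allowed, and it is generated by $\partial/\partial\kappa_i$. For each chirality of $s$, an on-shell quark amplitude $\mathcal M$ thus contributes
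\begin{equation}
\int[dx]\Big[\Phi_3+\sum_i\Xi_i\frac{\partial}{\partial\kappa_i}\Big]\mathcal M\Big|_{\kappa=0},\qquad \sum_ix_i\,\Xi_i=0 .
\label{eq:gen}
\end{equation}
Here $\Phi_3$ is the twist-three DA, absent for right-handed $s$. The functions $\Xi_{1,2}$ are the twist-four DAs with the small component on $u$ or $d$. The constraint says that the $\Lambda$ has no transverse momentum, and it fixes $\Xi_3$. As in~\cite{ABO}, operators with an additional gluon field are omitted. At twist four they begin at conformal spin $\frac92$, two units above the leading term.

At leading conformal spin, $\Phi_3\propto x_1x_2x_3$, $\Xi_1\propto x_2x_3$ and $\Xi_2\propto x_1x_3$~\cite{BFMS}. Isospin zero makes Eq.~\eqref{eq:gen} odd under $1\leftrightarrow2$. Therefore $\Phi_3=0$, $x_1\Xi_1=-x_2\Xi_2$ and $\Xi_3=0$. With $\partial=\partial/\partial k_2$, a matrix $A(k_2)$ on the $d$ line gives, up to normalisation,
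\[
x_3\big[x_1\,\xi^TCA\sla n\zeta-x_2\,(\sla n\zeta)^TCA\xi-x_1x_2\,\xi^TC(e\!\cdot\!\partial A)\xi\big].
\]
Normalise $\xi^TC\sla n\zeta=1$. For $A\propto1$ the bracket supplies the factor $x_1+x_2$. For $A\propto\gamma^{\nu\mu}$ we use $\xi^TC\gamma^{\nu\mu}\xi=2p^{[\nu}\bar e^{\mu]}$ and $\xi^TC\gamma^{\nu\mu}\sla n\zeta=2p^{[\nu}n^{\mu]}+\text{dual}$. After an integration by parts in $x_2$ at fixed $x_3$, the bracket becomes $x_1x_2\,p^{[\mu}\partial^{\nu]}+\text{dual}$. The dual term has the opposite sign for a left-handed diquark. Adding all chiralities, we find
\begin{equation}
\begin{gathered}
A\otimes B\ \to\ m_\Lambda\int[dx]\,12x_3\,\Big\{\tfrac14{\rm Tr}[\Pi A]\,B\,N+\tfrac14{\rm Tr}[\gamma_5\Pi A]\,B\gamma_5\,N'\Big\}u_\Lambda,\\
\Pi=x_1+x_2+x_1x_2\,\gamma^{\sigma\lambda}p_\sigma\partial_\lambda ,
\end{gathered}
\label{eq:proj}
\end{equation}
where $\partial$ acts on both $A$ and $B$, and $\langle0|(u^TCd)\gamma_5s|\Lambda\rangle=N'm_\Lambda u_\Lambda$. The operator $\Pi$ has the form of the asymptotic twist-three pion projector~\cite{BF}.

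\paragraph{Tree level.}
The standard decomposition~\cite{BFMS,Liu} gives, without $O(z^2)$ terms,
\[
\langle0|(u^TC\gamma_5d)(0)\,s(z)|\Lambda\rangle=Nm_\Lambda\int_0^1dx\,e^{-ixp\cdot z}\Big[\phi(x)+\frac i2m_\Lambda\sla z\,\psi(x)\Big]u_\Lambda .
\]
Here $N\phi$ and $N\psi'$ are the integrals of $P_1$ and $P_2-P_1$ at fixed $x_3=x$, and $\psi(1)=0$. Contraction with the $b$ propagator gives Eq.~\eqref{eq:LO}, and Eq.~\eqref{eq:proj} gives $\phi=12x\bar x^2$. At relative order $m_\Lambda$, the Ward identity for Eq.~\eqref{eq:LO} reads $\int dx\,(\psi-x\psi'-x\phi)S_x=0$. Its solution is $\psi=4x\bar x^3$. This is a relation of Wandzura--Wilczek type, cf.~\cite{AM}.

\section{QCD representation of the correlation function}

\subsection{One-loop diagrams}
\label{app:loop}

We use Feynman gauge and $d=4-2\epsilon$. The invariants $k_i\cdot k_j$ are of second order in the transverse momenta and are set to zero. The $ud$ exchange and the light-quark self-energies are identical in the correlation function and in the matrix element of the tree-level operator, so they drop out of the matching. Each of the $ub$, $db$, $us$ and $ds$ exchanges has colour factor $-\frac23=-C_F/2$. By isospin we keep the $d$-quark diagrams and double them.

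With $S_0(k)=-\sla k/k^2$ and $\int_r=(\mu^2e^{\gamma_E})^\epsilon\int d^dr/(i\pi^{d/2}r^2)$, the bare diagrams are
\begin{align*}
K_1^{\rm b}&=\int_rS(l)\gamma^\mu S(l+r)\gamma_\mu S(l)\Gamma,\\
K_2^{\rm b}&=\int_rS(l)\gamma^\mu S(l+r)\Gamma S_0(k_3+r)\gamma_\mu,\\
K_3^{\rm b}&=-\int_rS_0(k_2-r)\gamma^\mu\otimes S(l+r)\gamma_\mu S(l)\Gamma,\\
K_4^{\rm b}&=-\int_rS_0(k_2-r)\gamma^\mu\otimes S(l+r)\Gamma S_0(k_3+r)\gamma_\mu .
\end{align*}
Assign the Feynman parameters $t$, $\bar t\alpha$ and $\bar t\beta$ to the $b$, $d$ and $s$ propagators, and shift $r=r'+\bar tL-l$. The denominator becomes $r'^2-t(1-\bar t\rho)$. Define $\cN=\bar t\sla L+1$ and
\[
E_n=(\mu^2e^{\gamma_E})^\epsilon\,\frac{\Gamma_{\rm E}(n+\epsilon)}{[t(1-\bar t\rho)]^{n+\epsilon}},
\]
where $\Gamma_{\rm E}$ is Euler's function. The $r'$ integration gives
\begin{align}
K_1^{\rm b}&=-S(l)\int dt\,E_0\,\gamma^\mu\cN\gamma_\mu\,S(l)\Gamma,\nonumber\\
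K_2^{\rm b}&=S(l)\int\bar t\,dt\,d\beta\,\big[\tfrac12E_0\gamma^\mu\gamma^\nu\Gamma\gamma_\nu\gamma_\mu-E_1\gamma^\mu\cN\Gamma(\sla v-t\sla L)\gamma_\mu\big],\nonumber\\
K_3^{\rm b}&=\int\bar t\,dt\,d\alpha\,\big[\tfrac12E_0\gamma^\nu\gamma^\mu\otimes\gamma_\nu\gamma_\mu+E_1(\sla v'+t\sla L)\gamma^\mu\otimes\cN\gamma_\mu\big]S(l)\Gamma,\nonumber\\
K_4^{\rm b}&=\int\bar t^2dt\,d\alpha\,d\beta\,\Big\{(\sla v'+t\sla L)\gamma^\mu\otimes\big[E_2\,\cN\Gamma(\sla v-t\sla L)-\tfrac12E_1\gamma^\nu\Gamma\gamma_\nu\big]\gamma_\mu\nonumber\\
&\hspace{3cm}+\tfrac12E_1\gamma^\nu\gamma^\mu\otimes\big[\cN\Gamma\gamma_\nu+\gamma_\nu\Gamma(\sla v-t\sla L)\big]\gamma_\mu\Big\}.
\label{eq:bare}
\end{align}
The term with $\sla v'\gamma^\mu\otimes\sla v\gamma_\mu$ is of twist five and is dropped. To see this, commute $\sla v'$ and $\sla v$ onto the spinors. The terms produced by the anticommutators are proportional to $k_2\cdot k_3$, and the last term has one transverse momentum on each line. The other $t$ integrals are, up to $O(\epsilon)$,
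\begin{equation}
\int_0^1dt\,\bar t^nE_0=\frac1{(n+1)\epsilon}-B_n,\quad
\int_0^1dt\,\bar t^nE_1=-\frac1{\epsilon\Delta}+I_n,\quad
\int_0^1dt\,t\bar t^nE_1=J_n ,
\label{eq:tint}
\end{equation}
and those with $E_2$ follow from $t\bar tE_2=\partial E_1/\partial\rho$.

\paragraph{Ultraviolet poles.}
These come from $E_0$. In $K_1$ and $K_2$, the $d$-dimensional contractions leave the constants displayed in $\Sigma$ and $\cV_\Gamma$. In $K_3$ the pole multiplies $\gamma^\nu\gamma^\mu\otimes\gamma_\nu\gamma_\mu=d+\gamma^{\nu\mu}\otimes\gamma_{\nu\mu}$. The scheme of~\cite{KM} subtracts the pure poles that multiply antisymmetrised products with open spinor indices. The counterterm is thus $-(4+\gamma^{\nu\mu}\otimes\gamma_{\nu\mu})/(4\epsilon)$, in agreement with Eq.~(25) of~\cite{KM}. It leaves the constant $-\frac12$ in $K_3$.

\paragraph{Collinear poles.}
These come from $t\to0$. Using $S(l)-S(L)=S(l)(\sla l-\sla L)S(L)$, their sum is
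\begin{align}
&\frac2\epsilon\int_0^1d\beta\,\frac{\bar\beta}{\beta}\big[S(l)-S(l-\beta k_3)\big]\Gamma+\frac2\epsilon\int_0^1d\alpha\,\frac{\bar\alpha}{\alpha}\big[S(l)-S(l+\alpha k_2)\big]\Gamma\nonumber\\
&-\frac1{2\epsilon}\int d\alpha\,d\beta\,\gamma^\nu\gamma^\mu\otimes\Big[S\Gamma\gamma_\nu+\frac{\partial S}{\partial L^\nu}\Gamma\sla v-v'_\nu\frac{\partial S}{\partial L_\sigma}\Gamma\gamma_\sigma\Big]\gamma_\mu .
\label{eq:poles}
\end{align}
The matching adds the ultraviolet poles of the tree-level operator. Its Wilson-line graphs give minus the first line~\cite{BB}. Its $ds$ exchange graph has the integrand of $K_4^{\rm b}$ with the $b$ propagator Taylor expanded in the loop momentum. After the shift $r=r'+L-l$, only the numerator terms quadratic in $r'$ diverge at this twist. They give minus the second line, as an identity in $d$ dimensions.

All collinear poles therefore cancel, for arbitrary DAs. In the first term of the second line the counterterm again has $4$ in place of $d$, which leaves $1\otimes S\Gamma$ in $K_4$. The finite parts of Eqs.~\eqref{eq:bare} and~\eqref{eq:tint} then give Eq.~\eqref{eq:K}.

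\subsection{Convolution with the distribution amplitudes}
\label{app:conv}

Put $x=x_3$ and $y=\bar\beta x+\alpha x_2$. Under the integral $\int[dx]\,12x$, the $N$ term of Eq.~\eqref{eq:proj} replaces the matrices on the $d$ line by
\begin{equation}
1\to\bar x,\qquad \gamma^\nu\gamma^\mu\to\bar x\,g^{\nu\mu}+x_1x_2\,(p^\mu\partial^\nu-p^\nu\partial^\mu).
\label{eq:rule}
\end{equation}
Thus $K_1$ and $K_2$ are weighted with $\phi(x)$. After $\beta\to\bar\beta$, they give the terms with $\Sigma_x$, $\cV_\Gamma$ and $\cI_{\beta x}$ in Eq.~\eqref{eq:main}. For the other diagrams we use $\rho\,dJ_n/d\rho=1/\Delta-(n+1)J_n$ and the integration by parts
\begin{equation}
\bar x\,f-x_1x_2\,\partial_{x_2}f\ \to\ 2x_1f .
\label{eq:ibp}
\end{equation}

\paragraph{The box.}
Let $\mathcal R=(2+y\partial_y)\cI_y-S_y$, and let a prime on $\cJ$ denote the $\rho$ derivative of its coefficients. We have $\rho\cJ'+J_2\sla L=S-2\cJ$ and $\gamma^\mu\Gamma\sla L\gamma_\mu+c_\Gamma\Gamma\sla L=2\sla L\Gamma$. Together with $\sla pu_\Lambda=0$, these give
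\begin{equation}
\cH_\nu\gamma^\nu u_\Lambda=\mathcal R\,\Gamma u_\Lambda,\qquad
\partial^\mu(p\!\cdot\!\cH)\gamma_\mu u_\Lambda=\alpha\,\partial_y\mathcal R\,\Gamma u_\Lambda=\partial_{x_2}\mathcal R\,\Gamma u_\Lambda .
\label{eq:box}
\end{equation}
In the second relation, the first three terms of Eq.~\eqref{eq:GH} for $\cH_\nu$ contribute $\alpha\partial_y(\cI-\cJ)$, $\alpha(y\partial_y^2+2\partial_y)\cI$ and zero. The last two together contribute $-\alpha\partial_y(S-\cJ)$.

By Eqs.~\eqref{eq:rule} and~\eqref{eq:ibp}, the integrand of $K_4$ becomes $(2x_1\mathcal R+\bar xS_y)\Gamma$. Now $(2+y\partial_y)f=\partial_\alpha(\alpha f)+\partial_{\bar\beta}(\bar\beta f)$ is a total divergence, and only the boundary $\beta=0$ contributes. Hence
\begin{equation}
K_4\to\Big[2x_1\int_0^1d\alpha\,\cI_{x+\alpha x_2}+(x_2-x_1)\int d\alpha\,d\beta\,S_y\Big]\Gamma .
\label{eq:K4}
\end{equation}

\paragraph{The $db$ exchange.}
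Here $y=x+\alpha x_2$. The tensor $\partial\cG_\nu/\partial L^\mu$ is symmetric, its trace is $2S$, and Eq.~\eqref{eq:id} gives $\cG_\nu\gamma^\nu=\frac12-\cI S^{-1}$. Therefore
\begin{equation}
K_3\to\int_0^1d\alpha\,\Big[2\bar\alpha\bar xx_2\,\cI_y\sla p-2x_1\cI_yS_y^{-1}+2\alpha x_1x_2\,S_y\sla p+x_1-\frac{\bar x}2\Big]S_x\Gamma .
\end{equation}
The term $x_1-\bar x/2$ is odd under $x_1\leftrightarrow x_2$ and integrates to zero. We add Eq.~\eqref{eq:K4} and use $S_x^{-1}-S_y^{-1}=\alpha x_2\sla p$ and $\bar\alpha\bar x+\alpha x_1=\bar y$. The result is
\begin{equation}
K_3+K_4\to\Big\{\int_0^1d\alpha\,\big[2x_2\bar y\,\cI_y\sla pS_x+2x_1(S_y-S_x)\big]_{\beta=0}+(x_2-x_1)\int d\alpha\,d\beta\,S_y\Big\}\Gamma .
\label{eq:K34}
\end{equation}
In the first term $x_2\,d\alpha=dy$, and $x_2$ ranges over an interval of length $\bar y$. The weight is thus $24x\bar y^2\,dx\,dy=2\beta y\,\phi(y)\,d\beta\,dy$, with $x=\beta y$. This is the term with $\cI_x$ in Eq.~\eqref{eq:main}.

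The rest of Eq.~\eqref{eq:K34} defines $\int dy\,\omega(y)S_y\Gamma$. To find $\omega$, replace $S_y$ by $y^n$. With $H_n$ the harmonic numbers, let
\begin{gather*}
\phi_n=\int_0^1dx\,x^n\phi=\frac{24}{(n+2)(n+3)(n+4)},\\
e_n=\int[dx]\,24x_1x\int_0^1d\alpha\,(x+\alpha x_2)^n=\frac{24\,(H_{n+2}-1)}{(n+1)(n+3)(n+4)} .
\end{gather*}
The two terms contribute $e_n-\phi_n$ and $\phi_n/4-e_n/(2n+4)$. Their sum is
\[
\int_0^1dy\,y^n\omega(y)=-\frac34\phi_n+(H_{n+2}-1)\Big[\frac2{n+1}+\frac6{n+2}-\frac{18}{n+3}+\frac{10}{n+4}\Big].
\]
Inverting with $\int_0^1dy\,y^{n-1}\ln\bar y=-H_n/n$ gives Eq.~\eqref{eq:omega}.

\paragraph{The $N'$ term.}
This term is proportional to $p_\sigma\partial_\lambda\cG_\nu\gamma^{\sigma\lambda\nu}$ for $K_3$ and to $p_\sigma\partial_\lambda\cH_\nu\gamma^{\sigma\lambda\nu}u_\Lambda$ for $K_4$, where $\gamma^{\sigma\lambda\nu}$ is the antisymmetrised product. The first vanishes because $\partial_\lambda\cG_\nu$ is symmetric. In the second, $p_\sigma\gamma^{\sigma\lambda\nu}u_\Lambda=p^{[\lambda}\gamma^{\nu]}u_\Lambda$, and the two resulting terms cancel by Eq.~\eqref{eq:box}. So $N'$ does not contribute, which completes the derivation of Eq.~\eqref{eq:main}.

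\end{document}
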